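\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\fX{\mathfrak{X}}
\newcommand\GG{{\mathbf G}}
\newcommand\Alb{{\rm Alb}}
\newcommand\Aut{{\rm Aut}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\Lie{{\rm Lie}}
\newcommand\N{{\rm N}}
\newcommand\Sym{{\rm Sym}}

\numberwithin{equation}{section}

\title{Higher rank lattices acting on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

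\begin{abstract}
We determine the actions of a higher rank lattice by automorphisms of
complex projective varieties, in all dimensions. Up to finite index and
birational equivalence, a very general orbit closure is a bundle over a
finite quotient of an abelian variety, whose fiber is almost homogeneous
under a linear algebraic group. As a consequence, the least dimension of a
variety $X$ for which the lattice occurs in the group of components of
$\Aut(X)$ is attained by an abelian variety.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The automorphism group of a complex projective variety $X$ is an extension
of a countable group $\pi_0\,\Aut(X)$ by a connected algebraic group
$\Aut^0(X)$. The group $\pi_0\,\Aut(X)$ need not be finitely generated
(see \cite{Le18, DO19}). Brion showed that it is much better behaved when
$X$ is normal and \emph{almost homogeneous}, that is, has a dense orbit
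under a connected algebraic group. It is then arithmetic, and even finite
if the acting group is linear (see \cite[Thms.~1 and 3]{Br18}, and
\cite{FZ13} for the linear case on manifolds). The arithmetic group comes
from the Albanese variety of $X$.

Here we prove a converse: every action of an arithmetic group of higher
rank is assembled from abelian varieties and almost homogeneous ones.
Throughout, $\Gamma$ is an irreducible lattice in a connected semisimple
linear real Lie group whose simple factors all have real rank at least
$2$. It may be cocompact or not.

\begin{thm}\label{thm:main}
Let $\Gamma$ act by automorphisms on a complex projective variety $X$,
with a Zariski dense orbit. After replacing $\Gamma$ with a subgroup of
finite index, $X$ is equivariantly birational to
\[ (\cP \times^Q V)/F, \]
where:
\begin{enumerate}
\item[{\rm (i)}] $F$ is a finite group of automorphisms of an abelian
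variety $A$, and $\Gamma$ acts on $A$ by affine automorphisms commuting
with $F$;
\item[{\rm (ii)}] $V$ is a smooth projective variety, almost homogeneous
under a linear algebraic group $Q$;
\item[{\rm (iii)}] $\cP$ is a $(\Gamma \times F)$-equivariant $Q$-torsor
over an open subset of $A$ whose complement has codimension at least $3$.
\end{enumerate}
\end{thm}

Thus $X$ is fibered over $A/F$ with general fiber $V$; either one may be a
point. If $X$ is not uniruled, then it is equivariantly birational to
$A/F$. For an arbitrary action, the invariant rational functions define a
fibration of $X$, and the theorem describes its very general fibers.

Classifying such actions is the algebro-geometric case of Zimmer's program
(see \cite{BFH22} for the differentiable case). For lattices in simple
groups acting faithfully on compact K\"ahler manifolds, Cantat showed that
the dimension is at least the real rank \cite{Ca04}. Cantat and Zeghib
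classified the actions in dimension at most the rank plus one, and found
that those which are infinite on cohomology come from quotients of tori
\cite{CZ12}. Birational actions in the lowest dimensions are treated in
\cite{CX18}. Theorem \ref{thm:main} puts no restriction on the dimension.

Our second result determines which lattices occur in $\pi_0\,\Aut(X)$ in a
given dimension. Denote by $n(\Gamma)$ the least dimension of an abelian
variety on which a subgroup of finite index of $\Gamma$ acts faithfully by
group automorphisms.

\begin{thm}\label{thm:dim}
Let $X$ be a normal complex projective variety. If there is a homomorphism
$\Gamma \to \pi_0\,\Aut(X)$ with infinite image, then
$\dim(X) \geq n(\Gamma)$. In case of equality, $X$ is birational to a
finite quotient of an abelian variety.
\end{thm}

This bound is sharp by definition. It depends on the arithmetic of
$\Gamma$, not only on the ambient Lie group: it is $3$ for $\SL_3(\bZ)$,
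and $8$ for certain cocompact lattices of $\SL_3(\bR)$ (see the end of
Section \ref{sec:dim}).

The proof of Theorem \ref{thm:main} starts, as in \cite{DS04, CZ12}, from
nef eigenvectors. Higher rank provides three of them, whose numerical
dimensions add up to that of their sum $\kappa$. The main difficulty is
that $\kappa$ is in general neither big nor rational. In Section
\ref{sec:ext}, we show how to extend sections from complete intersections
of class close to a power of $\kappa$. This makes the canonical class
pseudo-effective up to poles along invariant divisors, and also yields a
criterion for being a quotient of an abelian variety (Section
\ref{sec:triples}). A study of the formal neighborhoods of invariant
abelian varieties then shows that the poles are at most logarithmic
(Section \ref{sec:main}).

The last step uses the recent \emph{good minimal model theorem}: a complex
projective log canonical pair $(X,\Delta)$ with $K_X + \Delta$
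pseudo-effective has a minimal model on which the log canonical divisor is
semiample. It is proved in the preprints \cite{OAI26, HJL26}. We do not
know whether our results extend to compact K\"ahler manifolds, or to
irreducible lattices in products with factors of rank one.

\section{Some preliminary results}
\label{sec:prel}

We work over $\bC$. A \emph{class} on a projective variety $Y$ is an
element of the real N\'eron--Severi space $\N^1(Y)$; its \emph{rational
hull} is the smallest rational subspace containing it. A product of nef
classes is \emph{zero} if it has degree zero relative to an ample class;
it is then numerically trivial. The \emph{numerical dimension} of a nef
class $\theta$ is the largest $m$ with $\theta^m \neq 0$. A
\emph{fibration} is a surjective morphism with connected fibers.
\emph{Very general} points are taken generic over a countable
algebraically closed field of definition of the data at hand.

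We freely replace $\Gamma$ with subgroups of finite index. Accordingly,
\emph{invariant} means having a finite orbit under $\Gamma$. By the
theorems of Margulis \cite{Ma91}, we may assume that $\Gamma$ is an
arithmetic subgroup of a simply connected, almost $\bQ$-simple group
$\GG$. Its subgroups of finite index are finitely generated with finite
abelianization, and each of their finite-dimensional representations over
$\bQ$ agrees, on a smaller subgroup of finite index, with an algebraic
representation of $\GG$. We denote by $G$ the product of the non-compact
factors of $\GG(\bR)$. Each of them has real rank at least $2$, and acts
non-trivially on every non-trivial representation of $\GG$ over $\bQ$.

A \emph{$\Gamma$-variety} is a smooth projective variety $X$ with an
action of $\Gamma$; we use equivariant resolution without comment. The
invariant rational functions define a rational fibration whose very
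general fibers are orbit closures, see \cite{BGR17}. The base of any
rational fibration preserved by $\Gamma$ is equivariantly birational to a
$\Gamma$-variety: take the closure of the set of general fibers in the
Chow variety.

A \emph{cover} of $X$ is a $\Gamma$-variety with an equivariant,
generically finite morphism onto $X$. Every connected finite \'etale
covering of an invariant open subset $U$ yields a cover. Indeed, a
subgroup of finite index preserves the covering, since $\pi_1(U)$ is
finitely generated; and the group of lifts is residually finite by
\cite{BL83}, so that a subgroup of finite index lifts.

The next lemma is a form of an argument of Dinh and Sibony \cite{DS04}.

\begin{lemma}\label{lem:indep}
Let $V$ be a projective variety, $\N \subset \N^1(V)$ a subspace
containing an ample class, and $a \in \GL(\N)$ a map preserving
intersection numbers. Let $\theta_1,\ldots,\theta_k \in \N$ be non-zero
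nef eigenvectors of $a$, with distinct eigenvalues and numerical
dimensions $m_1,\ldots,m_k$. Then
$\theta_1^{m_1} \cdots \theta_k^{m_k} \neq 0$.
\end{lemma}

\begin{proof}
Otherwise, a minimal vanishing monomial dividing this product has the form
$M\theta_i\theta_j$ with $i \neq j$, where $M\theta_i$ and $M\theta_j$ are
non-zero. It suffices to show that these are proportional as multilinear
forms on $\N$, since they have distinct eigenvalues. This is clear if they
are numbers. If not, choose ample $H_1,\ldots,H_l \in \N$ such that
$(x,y) \mapsto MH_1 \cdots H_l\, xy$ is a bilinear form. Then $\theta_i$
and $\theta_j$ are isotropic and orthogonal. By the Hodge index theorem,
$M\theta_i H_0 \cdots H_l = t\, M\theta_j H_0 \cdots H_l$ for all $H_0$,
with $t$ independent of $H_0$. By symmetry, $t$ is independent of
$H_1,\ldots,H_l$ too.
\end{proof}

Here is a useful special case. If $a$ fixes the pull-back of an ample
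class under a fibration $V \to V'$, then a non-zero nef eigenvector with
eigenvalue $\neq 1$ is non-zero on the general fiber.

\begin{lemma}\label{lem:triple}
Let $V$ be a projective variety, and $\N \subset \N^1(V)$ a rational
subspace containing an ample class. Assume that $\Gamma$ acts on $\N$
through an infinite group of rational automorphisms preserving nefness and
intersection numbers. Then there are a one-parameter subgroup $(a_t)$ of
$G$ and non-zero nef classes $\theta_1,\theta_2,\theta_3 \in \N$ such
that:
\begin{enumerate}
\item[{\rm (i)}] $a_t\theta_i = e^{\chi_i t}\theta_i$, where the $\chi_i$
are distinct and non-zero.
\item[{\rm (ii)}] For any ample $H \in \N$, the class $a_tH$ is ample for
arbitrarily large $t$ of either sign.
\item[{\rm (iii)}] A polynomial with rational coefficients which vanishes
at $(\theta_1,\theta_2,\theta_3)$ vanishes on its $\GG(\bR)$-orbit.
\item[{\rm (iv)}] The $\theta_i$ and their sum have the same rational
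hull, and it is stable under $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(b_t)$ be a generic one-parameter subgroup of a maximal split torus
of $G$. Its top eigenspace in $\N$ is a weight space, of exponent
$\chi > 0$. Choose an ample $H$ whose component $\theta$ in this space is
non-zero, and let $g \in \GG(\bR)$. By the Howe--Moore theorem, $(b_t)$ is
mixing on $\Gamma \backslash \GG(\bR)$. So $\Gamma$ contains elements
$\gamma_j = g_j b_{t_j} u_j$ with $g_j \to g$, $u_j \to 1$ and
$t_j \to \infty$. Hence $g\theta = \lim e^{-\chi t_j}\gamma_j H$ is nef
(compare \cite[Sec.~4]{CZ12}).

Since the simple factors of $G$ have rank at least $2$, a non-zero weight
has at least three conjugates under the Weyl group. Let $w_1,w_2,w_3$
produce three conjugates of the weight of $\theta$. Put
$\theta_i := gw_i\theta$ and $a_t := gb_tg^{-1}$. Then (i) holds. So does
(iii) for almost all $g$, as there are only countably many polynomials. By
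Poincar\'e recurrence, for almost all $g$ there are elements
$a_{t_j}u_j \in \Gamma$ with $u_j \to 1$ and $t_j \to \pm\infty$; this
gives (ii). Finally, (iv) follows from (i) and (iii), since the $\theta_i$
lie in one orbit.
\end{proof}

For an equivariant fibration $X \to B$ with very general fiber $V$, we
denote by $\N(X/B)$ the image of $\N^1(X)$ in $\N^1(V)$. The group
$\Gamma$ acts on this space, preserving nefness and intersection numbers.

We now turn to abelian varieties, and view their classes as Hermitian
forms on the Lie algebra.

\begin{lemma}\label{lem:ab}
Let $\Gamma$ act on an abelian variety $A$ with a dense orbit.
\begin{enumerate}
\item[{\rm (i)}] $H^1(A,\bQ)$ contains no non-zero invariant vector.
\item[{\rm (ii)}] Invariant proper closed subsets have codimension at
least $3$.
\item[{\rm (iii)}] An invariant line bundle $L$ is either torsion, or has
at least two positive and two negative eigenvalues. In the latter case,
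$H^0(A,L) = H^1(A,L) = 0$. No curve in $A$ has an invariant numerical
class.
\item[{\rm (iv)}] Let $W$ be the sum of the non-trivial simple
$G$-submodules of $\Lie(A)$. An invariant nef class vanishes on $W$,
whereas a non-zero invariant rational class does not.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The invariants correspond to a quotient of $A$ on which $\Gamma$ acts
by translations, hence through a finite group. This quotient is zero.

(ii) Let $Z$ be an invariant subvariety, and $B$ the neutral component of
its stabilizer in $A$. By Ueno's theorem, $Z/B$ is of general type, so we
may assume that $\Gamma$ fixes it pointwise. By (i), it is a point. If
$B \neq A$, then $G$ acts non-trivially on $\Lie(A/B)$, which therefore
has dimension at least $3$.

(iii) A numerically trivial $L$ is torsion by (i). Otherwise, its form
descends to a non-degenerate one, of signature $(p,q)$, on a non-zero
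quotient of $A$. This yields a non-trivial homomorphism
$G \to {\rm U}(p,q)$, whence $p,q \geq 2$. Also, $H^i(A,L) = 0$ for
$i < q$. The class of a curve defines a non-zero rational nef class on the
dual abelian variety, to which the same argument applies.

(iv) An invariant semipositive form has a kernel modulo which $G$ acts
trivially. For a non-zero rational form, we just saw that $W$ is not
contained in the kernel; and $W$ is orthogonal to its complement
$\Lie(A)^G$.
\end{proof}

Let $X$ be a $\Gamma$-variety with a dense orbit. Its Albanese morphism is
surjective by Ueno's theorem. It is a fibration, because the finite part
of its Stein factorization is \'etale by (ii). Moreover, \emph{$X$ has
finitely many invariant prime divisors}. Otherwise a non-trivial
combination of them would be algebraically trivial, hence torsion by
(iii), and this would yield a non-constant invariant function.

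We say that $X$ is \emph{saturated} if it has a dense orbit and none of
its covers has a larger irregularity. As the irregularity is at most
$\dim(X)$, saturated covers exist.

\begin{lemma}\label{lem:bundle}
Let $X$ be saturated, $A := \Alb(X)$, and $\Delta$ an invariant divisor.
Assume that $\Gamma$ acts trivially on $\N(X/A)$. Then over a dense
invariant open subset of $A$, we have equivariantly
$X \simeq \cP \times^Q V$. Here $Q$ is a linear algebraic group acting on
a fiber $V$ with a dense orbit and preserving $\Delta \cap V$, and $\cP$
is an equivariant $Q$-torsor.
\end{lemma}

\begin{proof}
Let $H$ be an ample divisor, and $V$ a smooth fiber over a very general
point. Along the orbit of this point, the fibers equipped with the
restrictions of $\Delta$ and of the numerical class of $H$ are all
isomorphic. Isomorphisms of such polarized objects are parameterized by a
scheme of finite type. So over a dense invariant open subset, the
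isomorphisms from $V$ to the fibers form an equivariant torsor $\cP$ under
an algebraic group $Q$, and $X \simeq \cP \times^Q V$. A $Q$-invariant
function on $V$ gives an invariant function on $X$; hence $Q$ has a dense
orbit.

To show that $Q$ is linear, we may pull back to a component of $\cP/Q^0$
and assume $Q$ connected. If it is not linear, then it acts non-trivially
by translations on $\Alb(V)$, by the Nishi--Matsumura theorem (see
\cite{Br10}). The $\Alb(V)$-torsor $\cP \times^Q \Alb(V)$ has finite order
at the generic point. We get a map from our cover of $X$ to $\Alb(V)$
which is non-constant on $V$. This contradicts saturation.
\end{proof}

\section{An extension theorem}
\label{sec:ext}

In this section, $\kappa$ is a nef class of numerical dimension
$\nu \geq 3$ on a projective variety of dimension $n$, and
\[ c := n - \nu, \qquad r := \nu - 2. \]
A prime divisor $E$ is \emph{null} if $\kappa^{\nu-1} \cdot E = 0$. On a
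very general complete intersection $T$ of $c$ very ample divisors,
$\kappa$ is big. The null divisors of $T$ are the divisorial components of
the augmented base locus of $\kappa|_T$ (see \cite{Bi17}). So there are
finitely many null divisors, both on $T$ and on the ambient variety.

\begin{lemma}\label{lem:null}
Let $Y$ be a $\bQ$-factorial klt variety carrying $\kappa$, embedded in a
projective space with hyperplane class $H$. If $d \gg 0$ and $T \subset Y$
is cut out by $c$ very general hypersurfaces of degree $d$, then every
null divisor of $T$ is cut out by a null divisor of $Y$.
\end{lemma}

\begin{proof}
Let $D \subset T$ be a null divisor which is not cut out by a divisor of
$Y$. We claim that
\begin{equation}\label{eqn:ev}
D \cdot (D + H) \cdot \Omega \geq 0
\end{equation}
on $T$, for every product $\Omega$ of $\nu - 2$ nef classes of $Y$. We use
a device of Ein and Voisin \cite{Ei88, Vo96}.

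We may pass to a resolution of $Y$ and replace $D$ with its strict
transform, since this does not increase the left-hand side. As $T$ is very
general, $D$ deforms with it. These deformations cover $Y$; otherwise they
would sweep out a divisor, cutting out $D$ by Bertini's theorem. Each
$c$-tuple $\sigma$ of forms of degree $d$ deforms the equations of $T$,
and so gives a section $v(\sigma)$ of the normal bundle of $D$ in $Y$,
lifting $\sigma|_D$ and linear in $\sigma$. For linear forms $a,b$ and a
$c$-tuple $u$ of degree $d-1$, we have
\[ a\,v(bu) - b\,v(au) \in H^0(D,\cO_D(D+H)). \]
Suppose that all these sections vanish, and let $x \in D$ be general. Then
$v(\sigma)(x) = 0$ whenever $\sigma(x) = 0$, since such a $\sigma$ is a
sum of terms $au$ with $a(x) = 0$. So the map from the family of the $D$'s
to $Y$ has rank at most $(\nu-1) + c < n$, a contradiction. Thus
$\cO_D(D+H)$ has a non-zero section, which proves (\ref{eqn:ev}).

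Assume that such a $D$ exists for infinitely many $d$. By \cite{RS06}, it
is linearly equivalent to the restriction of a Weil divisor $L_d$ on $Y$.
If the classes of the $L_d$ are bounded, then the Cohen--Macaulay sheaves
$\cO_Y(L_d)$ form a bounded family. The Koszul complex then shows that
their sections on $T$ extend to $Y$ for $d \gg 0$, a contradiction.

Otherwise, rescale the $L_d$ and take a limit $\ell \neq 0$. Consider the
forms $q_j(x,y) := xy\,\kappa^jH^{n-2-j}$ for $0 \leq j \leq \nu-2$. We
have $q_j(\kappa,\kappa) > 0$, and $q_j(\ell,\ell) \geq 0$ by
(\ref{eqn:ev}). If $q_j(\ell,\kappa) = 0$, then $\ell$ is in the kernel of
$q_j$ by the Hodge index theorem; for $j \geq 1$, this gives
$q_{j-1}(\ell,\kappa) = q_j(\ell,H) = 0$. Since
$q_{\nu-2}(\ell,\kappa) = 0$, we find that $\ell$ is in the kernel of the
non-degenerate form $q_0$. This is again a contradiction.
\end{proof}

We write $h^{01} := h^0 - h^1$. This function is superadditive in short
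exact sequences, and lower semicontinuous in flat families. The next
result is inspired by the reduction to surfaces in Simpson's flatness
theorem \cite{Si92}. The point is that $N$ and $B$ do not depend on
$\alpha$.

\begin{proposition}\label{prop:ext}
Let $V$ be a smooth projective variety carrying $\kappa$, an ample divisor
$H$ and a vector bundle $\cE$. There are an integer $N \geq 1$ and an
effective $\bQ$-divisor $B$, supported on null divisors, with the
following property.

Let $\alpha,\eta$ be $\bQ$-divisors such that $\alpha - \kappa$ and
$H - \eta$ are ample. Let $S$ be a very general intersection of $r$
members of a very ample system $|d\alpha|$, and
$\cF_m := \Sym^m(\cE)(m\eta)$ for $m$ large and divisible. Assume that
\begin{equation}\label{eqn:phi}
h^{01}(S,\cF_m(-jd\alpha)) \geq w_m \bigl(\varphi(jd/m) - o(1)\bigr)
\end{equation}
uniformly for $0 \leq j \leq Nm/d$, where $w_m > 0$ and $\varphi$ is
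continuous with $\int_0^N t^{r-1}\varphi(t)\,dt > 0$. Then $\cF_m(mB)$ has
a non-zero section.

It is enough to have {\rm (\ref{eqn:phi})} on $p^{-1}(S)$ for locally free
subsheaves of $p^*\cF_m$, where $p : V' \to V$ is a birational morphism of
smooth projective varieties and $S$ is chosen after these data.
\end{proposition}

\begin{proof}
Fix $T$ as in Lemma \ref{lem:null}, and $C$ such that the twist
$\cE^{\vee}\langle (C-2)H \rangle$ is nef. For $N \gg 0$, the class
$N\kappa - CH$ is big on $T$, and the negative part of its divisorial
Zariski decomposition is supported on null divisors. These come from $V$.
So there is a $B$ as in the statement such that $N\kappa - (C-1)H - B$ is
movable on $T$, and hence nef on the surface $\Sigma := S \cap T$. It
follows that $\cE^{\vee}\langle N\alpha - \eta - B \rangle$ is ample on
$\Sigma$.

Let $k := Nm/d$. By Serre duality and Fujita's vanishing theorem,
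\[ H^1(\Sigma, \cF_m(mB - jd\alpha - lH)) = 0
\qquad (j \geq k,\ l \geq 0). \]
This vanishing passes from $\Sigma$ to $S$, one hypersurface at a time:
each $H^1$ is a quotient of the one with a larger $l$, and vanishes for
$l \gg 0$. Denote by $S_k$ the subscheme defined by the $k$-th power of
the ideal of $S$. Then every section of $\cF_m(mB)$ on $S_k$ extends to
the formal completion along $S$, and therefore to $V$ (see
\cite[Chap.~IV, \S 1]{Ha70}). Thus,
\[ h^0(V,\cF_m(mB)) \geq h^0(S_k,\cF_m) \geq
\sum_{j<k} \binom{j+r-1}{r-1}\, h^{01}(S,\cF_m(-jd\alpha)). \]
By comparison with the integral, this is positive for large $m$.

For the last assertion, note that $p^{-1}(S)$ is smooth and birational to
$S$. So $H^0(S_k,\cF_m) = H^0(p^{-1}(S_k),p^*\cF_m)$, and we may count the
sections of the subsheaf on $p^{-1}(S_k)$ instead.
\end{proof}

\section{Admissible triples}
\label{sec:triples}

Let $\theta_1,\theta_2,\theta_3$ be non-zero nef classes on a projective
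variety, with numerical dimensions $m_1,m_2,m_3$ and sum $\kappa$. We call
this triple \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\theta_1^{m_1}\theta_2^{m_2}\theta_3^{m_3} \neq 0$;
\item[(b)] the $\theta_i$ and $\kappa$ have the same rational hull;
\item[(c)] $\kappa$ has positive degree on every curve through a very
general point.
\end{enumerate}
By (b), each $\theta_i$ vanishes on the same curves as $\kappa$. By (a),
$\kappa$ has numerical dimension $\nu = m_1+m_2+m_3 \geq 3$. We keep the
notation $n,c,r$ of Section \ref{sec:ext}. Three classes are needed for
the following reason:
\begin{equation}\label{eqn:three}
\text{\emph{every monomial of degree $\nu-2$ in the $\theta_i$ is
divisible by some $\theta_l^{m_l}$.}}
\end{equation}
In particular, such a monomial is annihilated by some $\theta_l$.

\begin{lemma}\label{lem:mmp}
Let $V$ be a smooth projective variety with an admissible triple, $\Delta$
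a reduced divisor with simple normal crossings, $H$ an ample divisor, and
$\varepsilon > 0$ rational. Put $D := K_V + \Delta + \varepsilon H$. For
$b \gg 0$, the class $D + b\kappa$ is big and has a $\bQ$-factorial klt
minimal model $Y$ with the following properties. The $\theta_i$ descend to
nef classes on $Y$ (with the same pull-backs to a common resolution), and
$D_Y + b'\theta_i$ is nef for $b' \gg 0$ and $i = 1,2,3$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the ray $\bR_+\kappa$ is dense in its rational
hull modulo the lattice. So we may write $\kappa = \sum x_j\xi_j$, where
$x_j > 0$ and the $\xi_j$ are Cartier divisors spanning this hull, so
close to the ray that $(2n+1)\xi_j + \varepsilon H$ is ample. Each of $D$,
$D + (2n+1)\xi_j$ and $D + b\kappa$ is then equivalent to the log
canonical divisor of a klt pair with big boundary.

Take $b > 2n/\min(x_j)$, and run a $(D+b\kappa)$-MMP with scaling; it
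terminates by \cite{BCHM10}. We show by induction that each step is
trivial on all the $\xi_j$. These then remain Cartier, $\kappa$ remains
nef, and all the above pairs remain klt. Let $R$ be a rational curve of
least degree in the ray being contracted. Then $D \cdot R < 0$. The bound
on lengths of extremal rays gives $D \cdot R \geq -2n$ and
$(D + (2n+1)\xi_j) \cdot R \geq -2n$. Hence the integers $\xi_j \cdot R$
are non-negative. If one of them were positive, we would have
$(D + b\kappa) \cdot R > 0$. So they all vanish.

By (c), the MMP does not end with a Mori fiber space. It thus ends with a
minimal model $Y$. The same argument for $\varepsilon/2$ shows that
$D + b\kappa$ is big for $b \gg 0$. Finally, $D_Y$ has finitely many
negative extremal rays, as the boundary is big. The class $\kappa$ is
positive on each of them, and hence so is $\theta_i$.
\end{proof}

\begin{proposition}\label{prop:psef}
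In the setting of Lemma \ref{lem:triple}, assume that $V$ is smooth, that
$K_V$ is an invariant element of $\N$, and that the triple is admissible.
Then $K_V + B$ is pseudo-effective for some effective $B$ supported on
null divisors.
\end{proposition}

\begin{proof}
Fix an ample divisor $H \in \N$, and take $N,B$ from Proposition
\ref{prop:ext} for $\cE = \cO(K_V)$. Apply Lemma \ref{lem:mmp} with
$\Delta = 0$, and let $P$ be the pull-back of $D_Y$ to a common resolution
$p : V' \to V$. We omit $p^*$ from the notation. Then
$K_V + \varepsilon H - P$ is effective, and each
$P_l := P + b'\theta_l$ is nef. Put
\[ v := P^c\kappa^{\nu}, \qquad w := P^{c+1}\kappa^{\nu-1}. \]
We have $v > 0$, since $P + b\kappa$ is nef and big and
$\kappa^{\nu+1} = 0$.

We claim that $w/v \to 0$ as $\varepsilon \to 0$. Write
$M := \theta_1^{m_1}\theta_2^{m_2}\theta_3^{m_3} = \theta_iM_i$. Then
$\kappa^{\nu}$ is a positive multiple of $M$, and $\kappa^{\nu-1}$ is a
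positive combination of the $M_i$. In a product with $M_i$, we may replace
$P$ with the nef class $P_l$ for $l \neq i$. For nef $F,\theta$ in
dimension $c+1$, the class $(c+1)(F^c\theta)F - (F^{c+1})\theta$ is
pseudo-effective, by Siu's inequality \cite[Thm.~2.2.15]{Laz04}. So for
every ample $H'$,
\[ 0 \leq \frac{P^{c+1}M_i}{P^cM}
\leq (c+1)\,\frac{P\,M_iH'^c}{MH'^c}
\leq (c+1)\,\frac{(K_V + \varepsilon H)M_iH'^c}{MH'^c}. \]
Take $H' = a_tH$. Then $K_VM_iH'^c/MH'^c$ is a constant times
$e^{\chi_it}$. By Lemma \ref{lem:triple} (ii), it can be made arbitrarily
small with $H'$ ample. Fixing $t$ and letting $\varepsilon \to 0$ proves
the claim.

Next, choose $\bQ$-divisors $\alpha_i$ close to $\theta_i$ with
$\alpha_i - \theta_i$ ample. Put $\alpha := \sum \alpha_i$ and
$\eta := \varepsilon H + s\alpha$, where $s > 0$ is small and rational. We
check (\ref{eqn:phi}) for the subsheaves $\cO(m(P+s\alpha))$. By
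semicontinuity, we may specialize each member of $|d\alpha|$ to a sum of
general members of the three $|d\alpha_i|$. Then $p^{-1}(S)$ becomes a
reduced union of varieties $S_I$ of dimension $e := c+2$, indexed by
$I \in \{1,2,3\}^r$. Up to $O(m^{e-1})$, the number $h^{01}$ is the sum of
its values on the $S_I$.

As $\alpha_i \to \theta_i$, the class of $S_I/d^r$ tends to a monomial
$M_I$, and $\sum_I M_I = \kappa^r$. By (\ref{eqn:three}), some $\theta_l$
annihilates $M_I$. Write $P + u\alpha = F - F'$ with nef $F,F'$ as
follows:
\[ (F,F') := \begin{cases}
(P_l + u\alpha,\ b'\theta_l) & \text{if } u \geq 0,\\
(P_l,\ b'\theta_l - u\alpha) & \text{if } u \leq 0.
\end{cases} \]
The algebraic Morse inequality \cite{An96} gives
\[ h^{01}(S_I, m(P+u\alpha)) \geq
\frac{m^e}{e!}\,(F^e - eF^{e-1}F') \cdot S_I - o(m^e). \]
The error is uniform for bounded $u$, since twisting by a fixed divisor
changes $h^{01}$ by $O(m^{e-1})$. In the limit $\alpha_i \to \theta_i$,
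the terms containing $\theta_l$ disappear. Summing over $I$, we obtain
(\ref{eqn:phi}) with $w_m = m^ed^r/e!$ and
\[ \varphi(t) = \binom{e}{2}(s-t)_+^2\,v - e\,(t-s)_+\,w - \delta, \]
where $\delta \to 0$ as $\alpha_i \to \theta_i$.

Given $s$, choose first $\varepsilon$ small, and then $\alpha_i$ close to
$\theta_i$. By the claim, $\int_0^N t^{r-1}\varphi(t)\,dt > 0$. Thus
$K_V + \varepsilon H + s\alpha + B$ is $\bQ$-effective. We conclude by
letting $s$ and $\varepsilon$ tend to $0$.
\end{proof}

A finite morphism is \emph{quasi-\'etale} if it is \'etale in codimension
one. We denote by $\hat c_2$ the second orbifold Chern class, and by
$\Sym^{[m]}$ the reflexive symmetric power. We will use a theorem of
Gachet \cite[Thm.~1.3]{Ga20}, which extends one of H\"oring and Peternell
\cite{HP19}. Let $\cF$ be a reflexive sheaf of degree zero on a polarized
klt variety $(T,H)$, such that $\cF$ and $\Sym^{[6]}\cF$ are stable.
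Assume that $\cF$ is \emph{pseudo-effective}, i.e.,
$(\Sym^{[m]}\cF)(jH)$ has non-zero sections with $j/m$ arbitrarily small.
Then $\hat c_2(\cF) \cdot H^{\dim(T)-2} = 0$.

\begin{proposition}\label{prop:torus}
Let $Y$ be a klt projective variety with $K_Y \equiv 0$, carrying an
admissible triple without null divisors. Then $Y$ has a quasi-\'etale
covering by an abelian variety.
\end{proposition}

\begin{proof}
By \cite[Thm.~1.5]{HP19}, a quasi-\'etale covering of $Y$ has canonical
singularities and is the product of an abelian variety with irreducible
Calabi--Yau and symplectic varieties. Replace $Y$ with a small
$\bQ$-factorialization of this covering; our assumptions are preserved.
Suppose that there is a non-abelian factor, and let $\cF$ be the
corresponding summand of the reflexive cotangent sheaf. Its reflexive
symmetric powers are stable for any polarization $H$, since its holonomy
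group is special unitary or symplectic (see \cite{GGK19}). By Miyaoka's
generic semipositivity \cite{Mi87} and Bogomolov's inequality, each
summand of the cotangent sheaf is semistable for products of nef classes,
and its $\hat c_2$ is non-negative on such products. Moreover,
$\hat c_2(\cF) \cdot H^{n-2} > 0$ by \cite{LT18}. We will contradict this.

\smallskip\noindent
\emph{Step 1: vanishing of Chern numbers.} Let $\theta := \theta_l$ and
$m := m_l$, and let $H$ be an ample Cartier divisor. By Dirichlet's
theorem, there are ample Cartier divisors $L_j \equiv t_j\theta + H_j$
with $t_j \to \infty$ and $H_j \to H$. The degrees
$L_j^{\dim(Z)} \cdot Z$ tend to infinity, uniformly for $Z$ of positive
dimension through a very general point. This is clear when $Z$ has large
$H$-degree; the other $Z$ fall in finitely many numerical classes, on
which $\theta$ is non-zero by (c). By \cite[Thm.~3.1]{EKL95}, the Seshadri
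constants $s_j$ of $L_j$ at a very general point $x$ tend to infinity.

The Okounkov body of $L_j$ for the graded lexicographic valuation at $x$
has volume $L_j^n/n!$ (see \cite{LM09}). It contains $s_j$ times the
standard simplex, and hence the cube $[0,s_j/n]^n$. Placing a unit cube at
each lattice point of its $k$-th multiple, we get
\[ \chi(Y,kL_j) = h^0(Y,kL_j) \leq (k + n/s_j)^n\,L_j^n/n!
\qquad (k \geq 1). \]
As $\theta^{m+1} = 0$, the polynomials $n!\,\chi(Y,kL_j)/L_j^n$ converge
to a polynomial $k^n + ak^{n-2} + \cdots$. It is bounded by $k^n$, so
$a \leq 0$. By Riemann--Roch, $a$ is a positive multiple of
\[ \Bigl(\hat c_2(Y) + \sum_Z e_Z\,Z\Bigr) \cdot \theta^mH^{n-m-2}, \]
where $Z$ runs over the components of codimension $2$ of the singular
locus, and $e_Z > 0$ depends on the Du Val type of $Y$ along $Z$. All
terms are non-negative, so they all vanish. By (\ref{eqn:three}),
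$\hat c_2(\cF)$ and the $Z$ vanish on $\kappa^{\nu-2}$ times any product
of classes of $Y$.

Let $\pi : \tilde Y \to Y$ be a resolution, isomorphic over the smooth
locus, such that $\cE := \pi^*\cF/\text{torsion}$ is locally free. Then
$c_1(\cE)$ is exceptional, and $\pi_*c_2(\cE) - \hat c_2(\cF)$ is a
combination of the $Z$. Hence
\begin{equation}\label{eqn:chern}
c_2(\cE) \cdot \kappa^{\nu-2}\Omega =
c_1(\cE) \cdot D \cdot \kappa^{\nu-2}\Omega = 0
\end{equation}
for every class $D$ on $\tilde Y$ and every product $\Omega$ of $c$
classes of $Y$.

\smallskip\noindent
\emph{Step 2: restriction.} Replace $H$ with a large multiple, and let
$T_j$ be the intersection of $j$ very general members of $|H|$. Then
$T := T_c$ has no null divisors by Lemma \ref{lem:null}. Also, $\cF$ and
$\Sym^{[6]}\cF$ are stable on $T$, by the Mehta--Ramanathan theorem. We
show by induction that $\cF|_{T_j}$ is semistable for
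$\kappa^{\nu-1}H^{c-j}$. This holds for $j = 0$.

Assume it for some $j < c$. Let $\alpha$ be a rational class tending to
$\kappa$, with $\alpha - \kappa$ ample. The maximal slope of $\cF|_{T_j}$
for $\alpha^{\nu-1}H^{c-j}$ tends to $0$, since the determinants of all
subsheaves are bounded above by a fixed multiple of $H$. Let
$R \subset T_j$ be a general complete intersection surface of class
$\lambda\,\alpha^{\nu-1}H^{c-j-1}$, of such high degree that the
Harder--Narasimhan filtration restricts. Let $\mu$ be the maximal slope of
$\cE$ on $\pi^{-1}(R)$ relative to $H$. Let $\mu_1 > \cdots > \mu_l$ be
its slopes on a general member of $|H|$ in this surface, with
multiplicities $\rho_i$. Langer's inequality on $\pi^{-1}(R)$ reads
\[ \sum_i \rho_i\mu_i^2 \leq (H^2)\bigl(2c_2(\cE) - c_1(\cE)^2\bigr)
+ 2\,{\rm rk}(\cE)\,(\mu_1 - \mu_l)\,\mu. \]
(Blow up the base points of a general pencil, and apply Bogomolov's
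inequality and the Hodge index theorem to the factors of the relative
Harder--Narasimhan filtration; see the proof of \cite[Thm.~3.1]{La04}.)
Divide by $\lambda^2$ and let $\alpha \to \kappa$. Since
$\mu/\lambda \to 0$, we deduce from (\ref{eqn:chern}) that
$\mu_i/\lambda \to 0$. Now $\mu_1/\lambda$ bounds the slopes of subsheaves
of $\cF|_{T_{j+1}}$ for $\alpha^{\nu-1}H^{c-j-1}$. This completes the
induction.

\smallskip\noindent
\emph{Step 3: extension.} We apply Proposition \ref{prop:ext} to $\cE$ on
$\tilde T := \pi^{-1}(T)$, with $\eta = s\alpha$ and $s > 0$ small. Here
$S$ is a surface and $B$ is exceptional over $T$. As $\alpha \to \kappa$
on $\tilde T$, the numbers $c_1(\cE)\alpha^{\nu-1}$,
$c_1(\cE)^2\alpha^{\nu-2}$ and $c_2(\cE)\alpha^{\nu-2}$ tend to $0$ by
(\ref{eqn:chern}). So does the maximal $\alpha$-slope of $\cE^{\vee}$, by
Step 2.

Take $d \gg 0$ and $w_m := {\rm rk}(\Sym^m\cE)\,m^2d^r\kappa^{\nu}/2$,
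where $\kappa^{\nu}$ is computed on $\tilde T$. For bounded $u$, the sheaf
$\Sym^m(\cE)(mu\alpha)$ on $S$ satisfies
\[ \chi \geq w_m\bigl(u^2 - \delta - o(1)\bigr), \qquad
h^2 \leq w_m\bigl((-u)_+^2 + \delta + o(1)\bigr), \]
with $\delta \to 0$ as $\alpha \to \kappa$. The first bound is
Riemann--Roch. For the second, use Serre duality, and filter sections by
their order along a general curve in a large multiple of $\alpha$; on a
curve, $h^0 \leq {\rm rk} \cdot (\mu_{\max}+1)_+$. Since
$h^{01} = \chi - h^2$, we obtain (\ref{eqn:phi}) with
$\varphi(t) = (s-t)_+^2 - 2\delta$.

So $\Sym^m(\cE)(ms\alpha + mB)$ has sections for arbitrarily small $s$ and
$\alpha$ close to $\kappa$. Hence $\cF|_T$ is pseudo-effective. Gachet's
theorem gives $\hat c_2(\cF) \cdot H^{n-2} = 0$, the desired
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We first linearize the formal neighborhood of an invariant abelian
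variety. The resulting formal map is algebraic by a count of sections, as
in \cite{Ha68}.

\begin{lemma}\label{lem:formal}
Let $A$ be an abelian variety with a dense $\Gamma$-orbit, $A^{\circ}$ a
dense invariant open subset, and $f : A^{\circ} \to X$ an equivariant
unramified morphism to a $\Gamma$-variety. Assume that its conormal bundle
is equivariantly $\cO^e \oplus L_1 \oplus \cdots \oplus L_p$, where no
non-trivial combination of the line bundles $L_i$ with non-negative real
coefficients is nef on $A$. Let $P$ be the total space of
$\bigoplus L_i^{-1}$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ has a dense orbit, then $e = 0$. If moreover
$p \geq 1$, then $X$ is covered by curves with invariant numerical class.
\item[{\rm (ii)}] If $p = 1$, then $f$ extends to an equivariant rational
map $P \dashrightarrow X$, whose differential along the zero section
induces the projection $\cO^e \oplus L_1 \to L_1$.
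\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ab} (ii), a line bundle has the same $H^0$ and $H^1$ on
$A^{\circ}$ as on $A$. Both vanish for a non-trivial monomial in the
$L_i$. For $\cO$, we have $H^1(\Gamma,\bC) = 0$ and
$H^1(A,\cO)^{\Gamma} = 0$. So the equivariant $H^1$ of all monomials
vanishes.

Let $\fX$ be the formal neighborhood of $A^{\circ}$ in $X$ (defined
\'etale locally), with ideal $I$. By this vanishing, the basis of $\cO^e$
lifts to invariant sections $t_1,\ldots,t_e$ of $I$. Let
$\fX_0 \subset \fX$ be their zero locus. The identity of $A^{\circ}$
extends uniquely to a retraction $\fX_0 \to A^{\circ}$: the obstructions
and ambiguities lie in the $H^1$ and $H^0$ of sums of non-trivial
monomials. The $L_i$ then lift equivariantly to the ideal of $A^{\circ}$.
This identifies $\fX_0$ equivariantly with the completion of $P$ along the
zero section over $A^{\circ}$.

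For a line bundle $M$ on $\fX_0$, with restriction $M_A$ extended to $A$,
\begin{equation}\label{eqn:count}
h^0(\fX_0,mM) \leq \sum_{k \in \bZ_{\geq 0}^p}
h^0\Bigl(A, mM_A + \sum k_iL_i\Bigr) = O(m^{\dim(P)}),
\end{equation}
since by our assumption only the $k$ of size $O(m)$ contribute. Apply this
to an ample line bundle on $\bar P \times X$, where $\bar P$ is the
projective completion of $P$. It follows that the Zariski closure $C$ of
$\fX_0$ in $\bar P \times X$ has dimension $\dim(P)$. It is invariant, and
generically finite over $\bar P$.

(i) The field $\bC(X)$ has no non-constant invariants. So it is linearly
disjoint over $\bC$ from the fixed subfield of any extension to which the
action extends (consider a shortest linear relation). Thus
$H^0(X,mH) \otimes \bC[[t]]$ injects into $H^0(\fX,mH)$, for $H$ ample.
The $t$-adic filtration shows that the latter module is generated by at
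most $h^0(\fX_0,mH)$ elements. By (\ref{eqn:count}),
$\dim(X) \leq \dim(P)$, that is, $e = 0$. So $C$ is generically finite
onto $X$ too. The invariant family of lines through the origin in the
fibers of $P$ gives the required curves.

(ii) The zero section is the only invariant prime divisor of $P$
dominating $A$. Indeed, any other one would give, by taking a norm, an
invariant rational section of a power of $L_1$. This section would have
neither zeros nor poles, by Lemma \ref{lem:ab} (ii).

Since $\bC(C)$ embeds in $\bC(A)((z))$, the general fiber of $C \to A$ is
irreducible. It is a covering of $\bP^1$, branched at most over $0$ and
$\infty$, with an unramified point over $0$. So it has degree one, and $C$
is the graph of the desired map.
\end{proof}

Theorem \ref{thm:main} will follow easily from the next statement.

\begin{proposition}\label{prop:main}
If $X$ is saturated and $A := \Alb(X)$, then $\Gamma$ acts on $\N(X/A)$
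through a finite group.
\end{proposition}

\begin{proof}
We argue by induction on $\dim(X)$, and suppose that the action is
infinite. After blowing up, the union $\Delta$ of all invariant prime
divisors has simple normal crossings. Let $V$ be a very general fiber of
$X \to A$, $\Delta_V := \Delta|_V$, and $H$ an ample divisor on $X$. Let
$\theta_1,\theta_2,\theta_3 \in \N(X/A)$ be given by Lemma
\ref{lem:triple}, with sum $\kappa$.

\smallskip\noindent
\emph{Step 1: the triple is admissible.} Only (c) is in question. Consider
the covering families of curves of $X$ which lie in fibers and have
$\kappa$-degree zero. They are permuted by $\Gamma$, by Lemma
\ref{lem:triple} (iv). If there are any, the quotient by chains of such
curves is an equivariant rational fibration $X \dashrightarrow X_1$ over
$A$, with $\dim(X_1) < \dim(X)$. The class $\kappa$ is trivial on its very
general fibers, by \cite[Thm.~2.4]{BC02} (whose proof applies to real
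classes). Now $X_1$ is saturated with Albanese variety $A$, so $\Gamma$
acts finitely on $\N(X_1/A)$ by induction. On a resolution of the graph,
this contradicts the special case of Lemma \ref{lem:indep}.

In particular, \emph{$X$ is not covered by curves with invariant class}.
Such curves lie in fibers by Lemma \ref{lem:ab} (iii), and have
$\kappa$-degree zero because the $\chi_i$ are non-zero.

Also, \emph{the null divisors of $V$ are components of $\Delta_V$}. They
are finite in number and permuted by monodromy, so their sum is the
restriction of a divisor $D$ whose components dominate $A$. The product
$\kappa^{\nu-1} \cdot D$ vanishes on $\N(X/A)$. By Lemma \ref{lem:triple}
(iii), so does $\kappa^{\nu-1} \cdot \gamma D$ for all
$\gamma \in \Gamma$. Thus $D$ is invariant.

\smallskip\noindent
\emph{Step 2: essential strata.} A \emph{stratum} is an irreducible
component $Z$ of an intersection of one or more components of $\Delta$.
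The other components cut out its boundary $\Delta_Z$. We call $Z$
\emph{essential} if it dominates $A$, and for every $\varepsilon > 0$
there are $b \geq 0$ and an effective $\bR$-divisor
\[ D_{\varepsilon} \equiv K_V + \Delta_V + \varepsilon H + b\kappa \]
on $V$ which does not contain a given component of $Z \cap V$. (These
components are conjugate under monodromy.) It is enough that the
multiplicity of $D_{\varepsilon}$ at a point of this component tends to
$0$ with $\varepsilon$. Indeed, by Nadel's vanishing theorem, a divisor of
small multiplicity $\delta$ at a point becomes equivalent to one avoiding
it after adding $O(\delta)H$ (see \cite[\S 9.4]{Laz04}). A stratum
containing an essential one is essential. We claim:

\smallskip
$(\star)$ \emph{Let $Z$ be essential, and $R : \bP^1 \to Z$ a curve with
invariant class through a very general point, such that
$R^{-1}(\Delta_Z) \subset \{0,\infty\}$. Then $R(0)$ and $R(\infty)$ are
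very general points of smaller essential strata.}

\smallskip
The bundle $R^*T_Z(-\log\Delta_Z)$ is nef, since $R$ deforms to cover $Z$
with the same contact orders. Its degree is $-(K_X+\Delta) \cdot R$. The
curve $R$ lies in a very general fiber $V$, and $\kappa \cdot R = 0$. From
$D_{\varepsilon} \cdot R \geq 0$ for all $\varepsilon$, we see that this
degree is zero. So the bundle is trivial. Then it receives no non-zero map
from $\cO(1)$, and hence both $0$ and $\infty$ map to $\Delta_Z$.

Triviality also shows that the space of maps with these contact orders is
smooth at $R$, that evaluation at $1$ is \'etale, and that evaluation at
$0$ or $\infty$ is submersive onto the relevant stratum. So $R(0)$ and
$R(\infty)$ are very general in their strata. Finally, the multiplicity of
$D_{\varepsilon}$ at these points is at most
$D_{\varepsilon} \cdot R = \varepsilon\,H \cdot R$. This proves $(\star)$.

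\smallskip\noindent
\emph{Step 3: there are no essential strata.} Suppose that there is one.
Call an essential stratum $Z$ a \emph{vertex} if, for a very general orbit
closure $S \subset Z$, there is an equivariant, dominant and generically
finite map $f : A' \dashrightarrow S$ from an abelian variety.

A minimal essential stratum is a vertex. Indeed, by induction we may apply
Lemma \ref{lem:bundle} to a saturated cover of $S$ and the preimage of
$\Delta_Z$. If its Albanese fiber were not a point, a very general orbit
of a subgroup $\bG_a$ or $\bG_m$ of $Q$ would give a curve as in
$(\star)$, contradicting minimality.

Let $Z$ be a vertex, contained in the components $E_1,\ldots,E_k$ of
$\Delta$. On an invariant open subset of $A'$, the map $f$ to $X$ is
unramified. Its conormal bundle is an extension of a trivial bundle by the
sum of the $L_i := f^*\cO(-E_i)$. After an isogeny, we may assume that
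$L_1,\ldots,L_p$ are not torsion and that the other $L_i$ are
equivariantly trivial. The extension splits equivariantly, by the
vanishing in the proof of Lemma \ref{lem:formal}. We will find a vertex at
which no non-trivial non-negative combination of $L_1,\ldots,L_p$ is nef.
Then Lemma \ref{lem:formal} (i) gives $p = k \geq 1$, and contradicts
Step~1. If some vertex has $k = 1$, it has the required property by Lemma
\ref{lem:ab} (iii). So we assume $k \geq 2$ at all vertices.

Let $W \subset \Lie(A')$ be as in Lemma \ref{lem:ab} (iv). Up to
isomorphism, the $G$-module $W$ and the Hermitian forms $f^*D|_W$, for
$D \in \N^1(X)$, only depend on $Z$. Indeed, two choices of $(A',f)$ for
the same $S$ have a common \'etale covering by Lemma \ref{lem:ab} (ii).
Moreover, $(A',f)$ spreads out to a family as $S$ varies, and these data
are locally constant in the following sense: the real $G$-module $W$ and
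the alternating forms attached to the $f^*D$ are topological. Only ratios
of determinants, which the latter determine, are used below.

Let $K \subset G$ be a maximal compact subgroup, and put
\[ H^{\sharp} := \int_K (g\,k)^*H \,dk - H \ \in \N^1(X), \]
where $g$ is far out on a regular split one-parameter subgroup. Then
$f^*H^{\sharp}$ is positive definite on $W$, at each of the finitely many
vertices. Indeed, by the Iwasawa decomposition, the $K$-orbit of a
non-zero vector of $W$ has a non-zero component in the expanded subspace.
Also, $H^{\sharp}$ has degree zero on every curve with invariant class.
Choose a vertex $Z$ minimizing
\[ \Phi(Z) := \det(f^*H|_W)\,/\det(f^*H^{\sharp}|_W). \]

Let $i \leq p$, and let $Z_i \supset Z$ be the essential stratum obtained
by omitting $E_i$. Lemma \ref{lem:formal} (ii), applied in $Z_i$, gives an
equivariant rational map to $Z_i$ from the projective completion of
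$L_i^{-1}$. Its image contains $S$ and is not contained in the divisor
$Z$, so it contains very general points of $Z_i$. The preimage of
$\Delta_{Z_i}$ is invariant, and hence meets a general fiber $R$ at most
in $0$ and $\infty$. By $(\star)$, the section at infinity gives an
equivariant map $f' : A' \dashrightarrow Z'$ onto a very general orbit
closure of an essential stratum $Z'$. Comparing the two sections of the
$\bP^1$-bundle, we have
\begin{equation}\label{eqn:edge}
f'^*D = f^*D + (D \cdot R)\,L_i \qquad (D \in \N^1(X)).
\end{equation}

The map $f'$ is generically finite. To see this, resolve it equivariantly.
The exceptional divisors are invariant, so the pull-back of
$\gamma^*H - H$ comes from $A'$. By (\ref{eqn:edge}), it is
$f^*(\gamma^*H - H)$. If $f'$ contracted a curve through a general point,
all $\Gamma$-translates of this curve would thus have the same degree for
the ample class $f^*H$. Its class would be invariant, contrary to Lemma
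\ref{lem:ab} (iii).

So $Z'$ is a vertex. With $h := H \cdot R > 0$, the inequality
$\Phi(Z') \geq \Phi(Z)$ reads
\[ \det\bigl((f^*H + hL_i)|_W\bigr) \geq \det(f^*H|_W). \]
Both forms are positive definite, $L_i|_W \neq 0$, and $\log\det$ is
strictly concave. Hence $L_i|_W$ has positive trace relative to $f^*H|_W$.
This holds for all $i \leq p$, whereas an invariant nef class vanishes on
$W$. So $Z$ has the required property.

\smallskip\noindent
\emph{Step 4: $K_X + \Delta$ is pseudo-effective.} Denote by $\sigma_E$
the asymptotic multiplicity along a prime divisor $E$ (see
\cite[Chap.~III]{Na04}). Put
$D := K_V + \Delta_V + \varepsilon H$. By Step 3 and Lemma \ref{lem:mmp},
for small $\varepsilon$ and large $b$, the class $D + b\kappa$ is big and
\begin{equation}\label{eqn:sigma}
\sigma_E(D + b\kappa) > 0 \quad \text{for every component $E$ of }
\Delta_V.
\end{equation}
By Proposition \ref{prop:psef} and Step 1, $K_V + B$ is pseudo-effective
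for some $B = \sum b_EE \geq 0$ supported on $\Delta_V$. The function
$t \mapsto \sigma_E(D + b\kappa + tB)$ is convex, and has slope $b_E$ for
small $t \leq 0$ by (\ref{eqn:sigma}). Therefore,
\[ \sigma_E(D + B) \geq \sigma_E(D + b\kappa + B) \geq b_E. \]
So $D$ is pseudo-effective, and hence so is $K_V + \Delta_V$. By
(\ref{eqn:sigma}), the same holds for $K_V + (1-\delta)\Delta_V$ with
$\delta > 0$ small.

Let $\Delta^h$ be the part of $\Delta$ dominating $A$. Then
$K_X + (1-\delta)\Delta^h$ is pseudo-effective. Otherwise, an MMP would
end with a Mori fiber space \cite{BCHM10}. Its general fibers are
rationally connected, hence contracted in $A$; they would provide a
covering family of curves of $V$ on which this divisor is negative.

\smallskip\noindent
\emph{Step 5: conclusion.} The pair $(X,\Delta)$ has a good minimal model
\cite{OAI26, HJL26}. By \cite[Thm.~1.1]{FG14}, $\Gamma$ then acts on each
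$H^0(X,m(K_X+\Delta))$, for $m$ divisible, through a finite group. As
there is a dense orbit, $K_X + \Delta$ has Iitaka dimension zero. The
unique effective divisor $\bQ$-linearly equivalent to it is invariant, so
it is supported on $\Delta$. Its support is all of $\Delta$, because
$K_X + (1-\delta)\Delta^h$ is $\bQ$-effective as well. So for small
$\delta'$, a good minimal model $X_0$ of $(X,(1-\delta')\Delta)$ contracts
exactly $\Delta$. It is klt, with $K_{X_0} \equiv 0$.

Likewise, $K_V + \Delta_V$ is equivalent to an effective divisor supported
on $\Delta_V$. By (\ref{eqn:sigma}), the model $Y$ of Lemma \ref{lem:mmp}
contracts exactly $\Delta_V$. Hence $K_Y \equiv 0$, and $Y$ carries an
admissible triple without null divisors. By Proposition \ref{prop:torus},
it has a quasi-\'etale covering by an abelian variety.

By \cite[Thm.~1.5]{HP19}, $X_0$ has a quasi-\'etale covering
$A_1 \times Z$, where $A_1$ is abelian and all quasi-\'etale coverings of
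$Z$ have irregularity zero. The map to $A$ factors through $A_1$. So a
general fiber of $X_0 \to A$ has a quasi-\'etale covering $A_2 \times Z$,
with $A_2$ abelian. This fiber is isomorphic to $Y$ in codimension one,
which forces $Z$ to be a point. By purity, $A_1$ then defines an \'etale
covering of $X \setminus \Delta$. This yields a cover of $X$ of
irregularity $\dim(X) > \dim(A)$, contradicting saturation.
\end{proof}

We can now prove Theorem \ref{thm:main}. We may assume $X$ smooth. Choose
a saturated cover $X'$ such that $\bC(X')/\bC(X)$ is Galois, and let $F$
be the image of the Galois group in the automorphism group of the variety
$A := \Alb(X')$. The quotient of $X'$ by the kernel still maps onto $A$,
so it is saturated with the same Albanese variety. We may thus assume that
$F$ is the Galois group, that it acts regularly on $X'$, and that it
commutes with $\Gamma$. By Proposition \ref{prop:main}, Lemma
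\ref{lem:bundle} applies to $X'$ with $\Delta = 0$. If we use an
$F$-invariant polarization in its proof, then the torsor $\cP$ is
$F$-equivariant. The assertion on codimension is Lemma \ref{lem:ab} (ii),
and $X$ is birational to $X'/F$.

\section{Proof of Theorem \ref{thm:dim}}
\label{sec:dim}

The group $\pi_0\,\Aut(X)$ acts on $\N^1(X)$ with finite kernel (see
\cite[Lem.~2.2]{Br18}). So $\Gamma$ acts through an infinite group on
$\N^1$ of every $\Aut(X)$-equivariant resolution of $X$. By Lemmas
\ref{lem:indep} and \ref{lem:triple}, the following holds for an
equivariant fibration $Y \to B$:

\smallskip
$(\dagger)$ \emph{If $\Gamma$ acts through finite groups on $\N^1(B)$ and
on $\N(Y/B)$, then it does so on $\N^1(Y)$.}

\smallskip
First consider a $\Gamma$-variety $Y$ with an infinite action on
$\N^1(Y)$. Apply $(\dagger)$ to a resolution of the fibration defined by
the invariant functions. We get an orbit closure $S$ with an infinite
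action on $\N^1(S)$. By Proposition \ref{prop:main}, the Albanese variety
$A$ of a saturated cover of $S$ is non-zero. By Lemma \ref{lem:ab} (i),
the representation of $\GG$ on $H^1(A,\bQ)$ is non-trivial, and hence has
finite kernel. Thus $n(\Gamma) \leq \dim(A) \leq \dim(Y)$. If equality
holds, then $Y$ is birational to $A/F$ by Theorem \ref{thm:main}.

In general, $\Gamma$ need not act on $X$. Let $L$ be the largest connected
linear subgroup of $\Aut^0(X)$, and $A_0 := \Aut^0(X)/L$. Then $\Gamma$
acts on the abelian variety $A_0$ by conjugation. By the Nishi--Matsumura
theorem, the stabilizers in $\Aut^0(X)$ of points of $X$ are linear. So
$\dim(A_0) \leq \dim(X)$, with equality only if $X$ is abelian. This
settles the case where the action on $A_0$ is infinite. We now assume that
it is finite.

Choose smooth projective $\Aut(X)$-equivariant models
\[ \tilde X \longrightarrow X_1 \longrightarrow X_2 \]
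of $X$ and of its rational quotients by $L$ and by $\Aut^0(X)$. The
general fibers of $\tilde X \to X_1$ are almost homogeneous under $L$, so
their anticanonical class is big by \cite[Thm.~1.2]{FZ13}. Thus $\Gamma$
fixes an interior point of the pseudo-effective cone in
$\N(\tilde X/X_1)$. As it also preserves a lattice, it acts finitely on
this space. The general fibers of $X_1 \to X_2$ are orbits of $A_0$, so
$\N(X_1/X_2)$ embeds equivariantly in $\N^1(A_0)$. By $(\dagger)$, the
action on $\N^1(X_2)$ is infinite. Since $\Gamma$ does act on $X_2$, the
first case applies to $Y = X_2$. This completes the proof.

\smallskip
Finally, we compute the example mentioned in the introduction. Let $D$ be
a central division algebra of degree $3$ over $\bQ$, and
$\Gamma \subset \SL_3(\bR)$ the group of elements of reduced norm $1$ in
an order of $D$. Tensoring a lattice in the adjoint representation with an
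elliptic curve gives $n(\Gamma) \leq 8$. Conversely, let $\Gamma$ act on
$A$. The complex representations of $\SL_3(\bR)$ are real, so
$H_1(A,\bC) \simeq \Lie(A)^{\oplus 2}$. The non-trivial simple ones of
dimension less than $8$ have dimension $3$ or $6$, and Schur index $3$
over $\bQ$. If one of them occurs in $\Lie(A)$, then its multiplicity is
divisible by $3$, and $\dim(A) \geq 9$. Hence $n(\Gamma) = 8$.

\end{document}
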